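\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sign changes at almost primes]{Half integral weight cusp forms change sign\\ at almost primes}
\author{Claude}
\date{Autonomous unpublished manuscript}


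\begin{abstract}
Let $f$ be a cusp form of half integral weight and arbitrary level with real
Fourier coefficients $a(n)$. Suppose that $f$ is orthogonal to the unary theta
functions and that $a(n)\neq 0$ for some $n$ coprime to the level. We prove
unconditionally that $a(t)$ changes sign infinitely often on the square-free
integers $t$ with at most three prime factors. Each sign occurs for
$\gg X^{1-\eps}$ such $t\leq X$, and the two signs are equidistributed, with a
power saving, when $t$ is weighted by the size of its coefficient. The form
need not be a Hecke eigenform.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a cusp form of weight $k+1/2$ with real Fourier coefficients $a(n)$,
orthogonal to the unary theta functions if $k=1$. For a Hecke eigenform, the
work of Shimura \cite{Sh} reduces the study of the $a(n)$ to square-free
indices $t$, and the work of Waldspurger \cite{Wa} expresses $a(t)^2$ by a
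central $L$-value. The sign of $a(t)$ is left undetermined. Bruinier and Kohnen
\cite{BK} asked whether it changes infinitely often, and their computations
suggested that the two signs are equally frequent.

Infinitely many sign changes were found by Hulse, K{\i}ral, Kuan and Lim
\cite{HKKL} for eigenforms of level $4$. For such forms Lester and
Radziwi{\l}{\l} \cite{LR} obtained $\gg X^{1-\eps}$ sign changes up to $X$, and
$\gg X$ under the Generalized Riemann Hypothesis. Their unconditional bound was
extended to other cusp forms by J\"a\"asaari, Lester and Saha \cite{JLS}, and to
all levels by Das and Sarkar \cite{DS}. All these proofs average over a set of
positive density. They leave open the possibility that, for every fixed $r$,
the sign of $a(t)$ is eventually constant on the square-free $t$ with at most
$r$ prime factors. In integral weight the corresponding question is settled
already for $r=1$ by means of Euler products, see for instance \cite{DS}. In
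half integral weight there is no Euler product to use.

In this note we rule out that possibility for $r=3$ (Theorem \ref{main}). Each
sign occurs $\gg X^{1-\eps}$ times, which is the frequency obtained in
\cite{LR}, \cite{JLS}, \cite{DS} without any restriction on the prime factors.
We also prove a weighted form of the conjectured equidistribution on this thin
set (Theorem \ref{equi}). We do not prove the unweighted conjecture of
\cite{BK}, and we do not reach the primes themselves. Remark \ref{primes} says
what is missing for the latter.

The proof compares the first and second moments of the coefficients over almost
primes. For the second moment we show that the squares of the coefficients of
an arbitrary cusp form have level of distribution $1/2$, and we apply a weighted
sieve. The idea of sifting central values of quadratic twists is due to
Hoffstein and Luo \cite{HL}, who found non-vanishing twists of a newform whose
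discriminants have at most three prime factors; see also \cite{Hu}. For a form
that is not an eigenform the squares are not $L$-values, so we work directly
with Rankin--Selberg integrals. For the first moment we follow the strategy of
Duke and Iwaniec \cite{DI} for sums over primes. We need a version that holds
for every level, includes weight $3/2$, and allows an additional factor in the
index. We obtain it with the quadratic large sieve, in the way that Dunn
\cite{Du} used the cubic large sieve for cubic metaplectic forms. The result
may be compared with the theorem of Fouvry and Michel \cite{FM} on the signs of
Kloosterman sums with almost prime modulus.

Section 2 contains the statements and Section 3 the proofs. In Section 4 we
treat the two forms studied numerically in \cite{BK}, and representation
numbers of quadratic forms.

\section{Notation and statement of results}

Let $k\in\N$ and put $\kappa=k+1/2$. Let $N$ be a multiple of $4$ and $\chi$ a
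Dirichlet character modulo $N$. We write $S_\kappa(N,\chi)$ for Shimura's space
of cusp forms. The subspace $S^*_\kappa(N,\chi)$ is the orthogonal complement of
the unary theta functions if $k=1$, and the whole space otherwise. For
$z=x+iy\in\HH$ we put $q=e(z)=e^{2\pi iz}$, and we normalize Fourier
coefficients by
\[
f=\sum_{n\geq 1}a(n)q^n=\sum_{n\geq 1}c(n)n^{(\kappa-1)/2}q^n.
\]
Let $\D_3$ be the set of square-free integers $t>1$ that are coprime to $N$ and
have at most three prime factors.

In the two theorems below, $f\in S^*_\kappa(N,\chi)$ has real coefficients, and
$a(n)\neq 0$ for at least one $n$ coprime to $N$. Implied constants may depend
on $f$ and $\eps$.

\begin{theorem}
\label{main}
For every $\eps>0$, either choice of sign, and all large $X$ we have
\[
\#\{t\in\D_3;\quad t\leq X,\ \pm c(t)>X^{-\eps}\}\gg X^{1-\eps}.
\]
Moreover, for all large $X$ the interval $[X,X+X^{499/500}]$ contains
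$t,t'\in\D_3$ with $a(t)>0>a(t')$. In particular, the sequence
$(a(t))_{t\in\D_3}$ has $\gg X^{1/500}$ sign changes up to $X$.
\end{theorem}

\begin{theorem}
\label{equi}
As $X\to\infty$,
\[
\sum_{\substack{t\in\D_3,\ t\leq X\\ a(t)>0}}|c(t)|
=\Big(\frac12+O\big(X^{-1/330+\eps}\big)\Big)\sum_{t\in\D_3,\ t\leq X}|c(t)|.
\]
\end{theorem}

We have not tried to optimize the exponents $1/330$ and $1/500$.

\begin{remark}
The non-vanishing hypothesis is clearly necessary. If $f\neq0$ does not satisfy
it, choose $n$ with $a(n)\neq 0$ and let $t_0$ be the largest divisor of $n$
composed of primes dividing $N$. The theorems then apply to
$f|U_{t_0}=\sum a(t_0n)q^n$, that is, to the sequence $(a(t_0t))_{t\in\D_3}$.

One may also prescribe the symbols $\leg{t}{p}$ for finitely many primes
$p\nmid N$. Indeed, if we delete the coefficients with $(n,N)>1$ and then impose
these conditions one at a time, the form remains non-zero by
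\cite[Proposition 3.3]{BK}.
\end{remark}

\section{Proofs}

We begin with some known facts. The value of $\eps$ may change from line to
line.

By the theorems of Shimura and Deligne, $S^*_\kappa(N,\chi)$ is the span of those
common eigenforms of the operators $T(p^2)$, $p\nmid N$, whose eigenvalues are
at most $2p^{k-1/2}$ in absolute value. Hence the operations in the preceding
remark, as well as the Fricke involution, preserve the spaces $S^*_\kappa$, up to
a change of level and character. Replacing $f$ by $\sum_{(n,N)=1}a(n)q^n$ and
$N$ by $N^3$, we assume throughout this section that
\[
a(n)=0\qquad\text{whenever }(n,N)>1.
\]

The normalized coefficients of any cusp form, at any cusp, satisfy Hecke's bound
$\sum_{n\leq X}|c(n)|^2\ll X$. Thus for any set $\mathcal S\subset[1,X]$ and any
fixed power of the divisor function,
\begin{equation}
\label{trivial}
\sum_{n\in\mathcal S}\tau(n)^A|c(n)|\ll X^{1/2+\eps}|\mathcal S|^{1/2}.
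\end{equation}
Suppose that $(j,N)=1$ and that $m$ is not divisible by $p^2$ for any prime
$p\nmid N$. For an eigenform in $S^*_\kappa(N,\chi)$ we have
$|c(mj^2)|\ll j^\eps|c(m)|$ by \cite[Corollary 1.8]{Sh} and Deligne's bound.
Summing over such $m$, we obtain for every form in this space
\begin{equation}
\label{squares}
\sideset{}{'}\sum_{m\leq X}|c(mj^2)|^2\ll j^\eps X.
\end{equation}

Heath-Brown's large sieve \cite[Theorem 1]{HB2} states that
\begin{equation}
\label{LS}
\sum_{r\leq R}\Big|\sum_{m\leq M}\alpha_m\leg mr\Big|^2
\ll (RM)^\eps(R+M)\sum_{m\leq M}|\alpha_m|^2,
\end{equation}
where $r$ and $m$ run over odd square-free integers. For an eigenform and
square-free $t$, Waldspurger's theorem bounds $|c(t)|^2$ by a constant times the
central value of a quadratic twist of a fixed newform; see
\cite[Appendix 2]{BHM} for arbitrary level. By \eqref{LS} the second moment of
these values is $O(X^{1+\eps})$, compare \cite[Lemma 3.1]{DS}. Together with the
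bound for $c(tj^2)$ this gives the known estimate
\begin{equation}
\label{fourth}
\sum_{n\leq X,\ (n,N)=1}|c(n)|^4\ll X^{1+\eps}.
\end{equation}

Finally, for $\ell\in\N$ let $\chi_\ell=\leg{4\ell}{\cdot}$ and
\[
f_\ell(z)=\ell^{-(1+\kappa)/2}\sum_{b\bmod\ell}f\Big(\frac{z+b}{\ell}\Big)
=\sum_{m\geq1}c(\ell m)m^{(\kappa-1)/2}q^m .
\]
By \cite[Proposition 1.5]{Sh} this form lies in $S_\kappa(N\ell,\chi\chi_\ell)$.
The function $\Phi_\ell=y^\kappa|f_\ell|^2$ is invariant under $\Gamma_0(N\ell)$,
and $\Phi_\ell\ll\ell$ because $\Phi_1$ is bounded.

\subsection*{The second moment}

If $\phi$ is invariant under some congruence subgroup $\Gamma$, we write
$\langle\phi\rangle$ for its mean value over $\Gamma\backslash\HH$. This does not
depend on $\Gamma$, and it is unchanged if $\phi$ is translated by an element of
$\operatorname{GL}_2^+(\Q)$. Let
\[
E_M(z,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(M)}(\Im\gamma z)^s,
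\qquad E=E_1,
\]
and let $\zeta_M$ be the zeta function without its Euler factors at the primes
dividing $M$. Then
\begin{equation}
\label{eis}
\zeta_M(2s)E_M(z,s)=\frac12\sum_{\substack{(m,n)\neq(0,0)\\ \gcd(n,M)=1}}
\frac{y^s}{|mMz+n|^{2s}}
=\zeta(2s)\sum_{d|M}\frac{\mu(d)}{(dM)^{s}}E\Big(\frac{Mz}{d},s\Big).
\end{equation}
We fix $\sigma=1+\eps$ with $\eps\leq 1/4$. Three lemmas are needed. The first
says that the terms defining $f_p$ behave as if they were orthogonal. It relies
on the weight being half integral.

\begin{lemma}
\label{orth}
Let $g\in S_\kappa(M,\psi)$, let $p\nmid M$ be prime, and let $\phi$ be a
continuous $\Gamma_0(M)$-invariant function of moderate growth. Then
\[
\langle y^\kappa|g_p(z)|^2\phi(z)\rangle=\langle y^\kappa|g(z)|^2\phi(pz)\rangle.
\]
Consequently, if $\ell$ is square-free and coprime to $N$, and $v|\ell$, then
\begin{equation}
\label{descend}
\langle\Phi_\ell\rangle=\langle\Phi_1\rangle,\qquad
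\langle\Phi_\ell\, E_v(\cdot,\sigma)\rangle\leq
\ell^\eps\langle\Phi_v\,E_v(\cdot,\sigma)\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Put $h(z)=g(pz)\in S_\kappa(Mp,\psi\chi_p)$. Let $\Gamma(M)$ act in weight
$\kappa$ through the theta multiplier. If $\gamma=\mat abcd\in\Gamma(M)$ and
$p|c$, then $h|\gamma=\leg dp h$ by quadratic reciprocity. Hence for general
$\gamma\in\Gamma(M)$ the form $h|\gamma$ depends only on the bottom row $u$ of
$\gamma$ modulo $p$. Denote it by $h_u$. We have
\[
h_{tu}=\leg tp h_u\quad(t\in\F_p^\times),\qquad h_u|\gamma=h_{u\gamma}.
\]
Since $\Gamma(M)$ maps onto $\SL_2(\F_p)$, the pairing
$B(u,w)=\langle y^\kappa h_u\overline{h_w}\phi\rangle$ is invariant under
$\SL_2(\F_p)$. This group is transitive on pairs with $\det(u,w)=1$. So there is
a constant $B_0$ such that
\[
B(u,w)=\leg{\det(u,w)}{p}B_0\qquad\text{if }\det(u,w)\neq0.
\]
If $p|d$, then $\mat p001\gamma=\mat{pa}{b}{c}{d/p}\mat100p$, where the first
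factor on the right lies in $\Gamma_0(M)$. Therefore $h_{(1,0)}=Cg(z/p)$ with a
constant $C\neq 0$. Applying translations in $\Gamma(M)$ we find
$h_{(1,b)}=Cg((z+b)/p)$ for all $b$.

Now expand $|g_p|^2$. The terms with $b\neq b'$ contribute a multiple of
$\sum_{b\neq b'}(\frac{b'-b}{p})=0$. The $p$ diagonal terms are equal, and together
they give $\langle(y/p)^\kappa|g(z/p)|^2\phi(z)\rangle$. Replacing $z$ by $pz$
proves the first assertion.

Taking $\phi=1$ and removing one prime at a time, we get
$\langle\Phi_\ell\rangle=\langle\Phi_1\rangle$. Next let $r|M$. The average of
$E(prz,\sigma)$ over $\Gamma_0(Mp)\backslash\Gamma_0(M)$ is given by the Hecke
operator at $p$, and equals
\[
\frac{p^\sigma+p^{1-\sigma}}{p+1}E(rz,\sigma).
\]
By \eqref{eis} the same relation holds for $E_v(z,\sigma)$ in place of
$E(rz,\sigma)$ when $v|M$. The factor is at most $p^\eps$. Removing the primes
of $\ell/v$ one at a time gives the inequality in \eqref{descend}.
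\end{proof}

\begin{lemma}
\label{cusps}
For square-free $v$ coprime to $N$ put
$\rho(v)=v\langle\Phi_v\,E_v(\cdot,\sigma)\rangle$. Then
$\sum_{v\leq L}\rho(v)/v\ll L^\eps$.
\end{lemma}

\begin{proof}
We let the metaplectic double cover of $\SL_2(\R)$ act in weight $\kappa$. An
element lying over $\Gamma(M)$, where $4|M$, acts on $S_\kappa(\Gamma_1(M))$ by a
sign. Thus if $\xi$ lies over $\gamma\in\SL_2(\Z)$, then
\[
f|\xi=\sum_{n\geq 1}c_\xi(n)n^{(\kappa-1)/2}e(nz/2N),
\]
and up to sign this depends only on $\gamma$ modulo $N$.

Let $\nu$ be the translation by $N/v$. As in the proof of
\cite[Lemma 3.6]{Sh}, all the forms $f|\nu^b$ lie in $S_\kappa(\Gamma_1(Nv^2))$.
Suppose that $\gamma\equiv1\pmod{v^4}$. Then
$\nu\gamma\nu^{-1}\equiv\gamma\pmod{Nv^2}$, so the commutator
$\nu\xi\nu^{-1}\xi^{-1}$ acts on $S_\kappa(\Gamma_1(Nv^2))$ by a sign $\eta$. By
induction on $b$ we obtain $f|\nu^b\xi=\eta^bf|\xi\nu^b$. Since $(2N,v)=1$, the
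series $F=\sum_{v|n}a(n)q^n$ equals $v^{-1}\sum_{b\bmod v}f|\nu^{2b}$. Hence
\[
F|\xi=\frac1v\sum_{b\bmod v}f|\xi\nu^{2b}
=\sum_{v|n}c_\xi(n)n^{(\kappa-1)/2}e(nz/2N).
\]

The cosets of $\Gamma(N)\cap\Gamma_0(v)$ in $\Gamma_0(v)$ correspond to
$\SL_2(\Z/N\Z)$, and they have representatives
$\gamma'=\mat abcd\equiv1\pmod{v^5}$. We have $(\gamma'z)/v=\gamma(z/v)$ with
$\gamma=\mat a{b/v}{cv}d\equiv1\pmod{v^4}$. As
$f_v(z)=v^{(1-\kappa)/2}F(z/v)$, it follows that
\[
\Phi_v(\gamma'z)=y^\kappa\Big|\sum_{m\geq1}c_\xi(vm)m^{(\kappa-1)/2}e(mz/2N)\Big|^2.
\]
In the definition of $\rho(v)$ we may replace $\Phi_v$ by the average of these
functions, which is invariant under $\Gamma_0(v)$. Unfolding $E_v$ gives
\[
\rho(v)\ll\sum_\xi\sum_{m\geq1}|c_\xi(vm)|^2m^{-\sigma},
\]
with one $\xi$ for each element of $\SL_2(\Z/N\Z)$. By Hecke's bound,
\[
\sum_{v\leq L}\frac{\rho(v)}{v}\ll
L^\eps\sum_\xi\sum_{n\geq1}\tau(n)|c_\xi(n)|^2n^{-\sigma}\ll L^\eps.\qedhere
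\]
\end{proof}

\begin{lemma}
\label{convex}
For $\ell,r\in\N$ put
\[
D_{\ell,r}(s)=\frac{\zeta(2s)}{\Gamma(s+\kappa-1)}\langle\Phi_\ell(z)E(rz,s)\rangle.
\]
In the strip $1-\sigma\leq\Re s\leq\sigma$ the function $(s-1)D_{\ell,r}(s)$ is
holomorphic and $\ll(1+|s|)^4D_{\ell,r}(\sigma)$, uniformly in $\ell$ and $r$.
\end{lemma}

\begin{proof}
Replace $z$ by $z/r$, average $\Phi_\ell(z/r)$ over $\SL_2(\Z)$, and unfold $E$.
This shows that for $\Re s>1$ the function $D_{\ell,r}$ is a generalized
Dirichlet series with non-negative coefficients. So it is bounded by
$D_{\ell,r}(\sigma)$ on the line $\Re s=\sigma$. By the properties of $E$, the
function $\pi^{-s}\Gamma(s)\Gamma(s+\kappa-1)D_{\ell,r}(s)$ is invariant under
$s\mapsto1-s$, has only simple poles at $0$ and $1$, and is bounded at infinity
in vertical strips. Stirling's formula now gives the stated bound on the line
$\Re s=1-\sigma$, and the Phragm\'en--Lindel\"of principle gives it in between.
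\end{proof}

\begin{proposition}
\label{level}
Let $Z\geq1$, and let $W$ be smooth and supported in $[1,2]$ with
$W^{(j)}\ll_jZ^j$. Put
$C_f=(4\pi)^\kappa\Gamma(\kappa)^{-1}\langle\Phi_1\rangle>0$, and define $r_\ell$ by
\[
\sum_{\ell|n}|c(n)|^2W(n/X)=\frac{C_fX}{\ell}\int W(u)\,du+r_\ell.
\]
Then for $L\leq X$ we have
\[
\sum_{\ell\leq L,\ (\ell,N)=1}\mu^2(\ell)|r_\ell|\ll Z^5LX^{1/2+\eps}.
\]
\end{proposition}

\begin{proof}
Put $M=N\ell$ and $R_\ell(s)=\sum_m|c(\ell m)|^2m^{-s}$. Unfolding gives
\[
\frac{\Gamma(s+\kappa-1)}{(4\pi)^{s+\kappa-1}}R_\ell(s)
=\vol(\Gamma_0(M)\backslash\HH)\,\langle\Phi_\ell\,E_M(\cdot,s)\rangle.
\]
By \eqref{descend} the residue of $R_\ell$ at $s=1$ is $C_f$. By \eqref{eis} and
Lemma \ref{convex}, $R_\ell$ has no other pole in $\Re s\geq 1/2+\eps$ and has
polynomial growth there. On the line $\Re s=1/2+\eps$ we get
\[
R_\ell(s)\ll|s|^3\ell^{1/2+\eps}\max_{r|M}\,\langle\Phi_\ell(z)E(rz,\sigma)\rangle.
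\]

Let $r|M$ and $u=(r,\ell)$. Then $u|r$ and $r\leq Nu$, so
\[
2\zeta(2\sigma)E(rz,\sigma)\leq(Nu)^\sigma\sum_{(m,n)\neq(0,0)}
\frac{y^\sigma}{|muz+n|^{2\sigma}}.
\]
We sort the terms according to $\gcd(n,u)=u/v$ and use the first equality in
\eqref{eis}. This gives
$E(rz,\sigma)\leq N^\sigma\sum_{v|\ell}v^\sigma E_v(z,\sigma)$. Together with
\eqref{descend} it yields
\[
R_\ell(s)\ll|s|^3\ell^{1/2+\eps}\sum_{v|\ell}\rho(v).
\]

The Mellin transform of $W$ is $\ll Z^5|s|^{-5}$. We write
$\sum_m|c(\ell m)|^2W(\ell m/X)$ as a Mellin integral and move the contour to
$\Re s=1/2+\eps$. The pole gives the main term, and
$r_\ell\ll Z^5X^{1/2+\eps}\sum_{v|\ell}\rho(v)$. Summing over $\ell$ and applying
Lemma \ref{cusps} completes the proof.
\end{proof}

\begin{proposition}
\label{mass}
For large $X$ and $1\leq Z\leq X^{1/500}$ we have
\[
\sum_{t\in\D_3,\ X\leq t\leq X+X/Z}|c(t)|^2\gg\frac{X}{Z\log X}.
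\]
\end{proposition}

\begin{proof}
Choose $W$ as in Proposition \ref{level}, supported in $[1,1+1/Z]$, with
$0\leq W\leq1$ and $\int W\gg1/Z$. Put
\[
w_n=|c(n)|^2W(n/X),\qquad Y=C_fX\int W,\qquad P=(2X)^{1/9},\qquad
V=\prod_{p<P,\ p\nmid N}\Big(1-\frac1p\Big).
\]
Call $n$ rough if it has no prime factor below $P$. Let $S$ be the sum of $w_n$
over rough $n$, and let $S_p$ be the same sum restricted to multiples of $p$.

We use the linear sieve \cite[Theorem 11.13 and \S12.1]{FI} with level $P^4$. Its
upper bound function is $2e^\gamma/s$ for $1\leq s\leq3$, and its lower bound
function is $2e^\gamma\log(s-1)/s$ for $2\leq s\leq4$, where $\gamma$ is Euler's
constant. For a prime $p=P^u$ with $1\leq u<3$ we obtain
\begin{align*}
S&\geq2e^\gamma YV\Big(\frac{\log3}{4}+o(1)\Big)-\sum_{\ell\leq P^4}|r_\ell|,\\
S_p&\leq\frac{2e^\gamma YV}{p}\Big(\frac1{4-u}+o(1)\Big)
+\sum_{\ell\leq P^4/p}|r_{p\ell}|.
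\end{align*}
Here $\ell$ is square-free and composed of primes below $P$ that do not divide
$N$. By Proposition \ref{level} all the remainders together are
$\ll Z^5X^{17/18+\eps}=o(YV)$.

Following Richert \cite{Ri}, we attach to a rough $n$ the weight
\[
\varpi(n)=1-\sum_{p|n,\ p<P^3}\Big(1-\frac{\log p}{3\log P}\Big)\leq1.
\]
By Mertens' theorem, $\sum_{n\text{ rough}}w_n\varpi(n)\geq2e^\gamma YV(I+o(1))$,
where
\[
I=\frac{\log3}{4}-\int_1^3\Big(1-\frac u3\Big)\frac{du}{u(4-u)}
=\frac{\log3}4-\frac{\log 3}{6}>0.
\]
If $n\leq2X=P^9$ is square-free with $\omega(n)$ prime factors, then
\[
\varpi(n)\leq1-\omega(n)+\frac{\log n}{3\log P}\leq4-\omega(n).
\]
So the weight can only be positive if $\omega(n)\leq3$. There are $O(X/P)$ rough
$n\leq 2X$ that are not square-free. By \eqref{fourth} and Cauchy's inequality
they contribute $\ll X^{17/18+\eps}$. Since $YV\gg X/(Z\log X)$, the proposition
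follows.
\end{proof}

\subsection*{The first moment}

We need one linear and one bilinear estimate.

\begin{lemma}
\label{typeI}
For $1\leq L\leq X$ we have
\[
\sum_{\ell\leq L}\max_{T\leq X}\Big|\sum_{n\leq T,\ \ell|n}c(n)\Big|
\ll X^{1+\eps}(L/X)^{1/10}.
\]
\end{lemma}

\begin{proof}
Put $Z=(X/L)^{1/5}$, so that the claimed bound is $X^{1+\eps}Z^{-1/2}$. By
\eqref{trivial} we may assume that $Z\geq2$. Only $\ell$ coprime to $N$
contribute. There are $O(X/Z)$ integers $n\leq X$ with a powerful divisor
exceeding $Z^2$. So by \eqref{trivial} we may assume that the powerful part of
$\ell$ is at most $Z^2$.

For $2\leq i\leq\lceil Z\rceil$ choose a smooth $W_i$ that is supported in
$[1/Z,(i+1)/Z]$, equals $1$ on $[2/Z,i/Z]$, has total variation $2$, and satisfies
$W_i^{(j)}\ll_jZ^j$. For each $\ell$ we replace the maximizing cutoff $n\leq T$ by
the nearest $W_i(n/X)$. In total this affects $O(XZ^{-1}\log 2X)$ values of $n$,
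which is acceptable by \eqref{trivial}. Detecting $\ell|n$ by additive
characters, we see that it suffices to prove, for each $W=W_i$,
\begin{equation}
\label{goal}
\sum_{r\leq L}\frac{|T_r|}{r}\ll X^{1+\eps}Z^{-3/2},\qquad
T_r=\sum_{\substack{b\bmod r\\(b,r)=1}}\sum_nc(n)e\Big(\frac{bn}r\Big)W\Big(\frac nX\Big).
\end{equation}
Here $r=r_1r_2$ is coprime to $N$, with $r_1$ square-free, $r_2\leq Z^2$ powerful,
and $(r_1,r_2)=1$.

Let $\tilde c(m)$ be the normalized coefficients of
$(-i\sqrt Nz)^{-\kappa}f(-1/Nz)$. The transformation law of $f$ under a matrix
$\mat{*}{b}{*}{r}\in\Gamma_0(N)$ gives the Voronoi formula (compare \cite{DI})
\[
\sum_nc(n)e\Big(\frac{bn}r\Big)W\Big(\frac nX\Big)
=\eta_r\leg br\frac{X}{r\sqrt N}\sum_m\tilde c(m)
e\Big(-\frac{\overline{Nb}\,m}{r}\Big)\widetilde W\Big(\frac{mX}{Nr^2}\Big).
\]
Here $|\eta_r|=1$, the factor $\eta_r$ does not depend on $b$, and
$\widetilde W(v)=2\pi\int W(u)J_{\kappa-1}(4\pi\sqrt{uv})\,du$. Up to sign, the sum
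over $b$ produces the Gauss sum
\[
G(m,r)=\sum_{b\bmod r}\leg br e\Big(\frac{bm}r\Big)=\pm G(m,r_1)G(m,r_2).
\]
The signs are independent of $m$. Moreover $G(m,r_1)=\leg m{r_1}G(1,r_1)$,
$|G(1,r_1)|=\sqrt{r_1}$, and $|G(m,r_2)|\leq r_2$.

Fix $r_2$ and a range $R\leq r<2R$. Partial integration gives
$\widetilde W(v)\ll_j(Z^2/v)^{j}$, so we may restrict the sum to
$m\leq M=Z^2R^2X^{\eps-1}$. The Mellin transform of $\widetilde W$ is
\[
(2\pi)^{1-2s}\frac{\Gamma(s+\frac{\kappa-1}2)}{\Gamma(1-s+\frac{\kappa-1}2)}
\int W(u)u^{-s}\,du,
\]
which is $\ll(1+|s|)^{-2}$ on $\Re s=0$. Hence Mellin inversion separates $m$
from $r_1$ at bounded cost. We are left with sums of the form
\[
\Sigma=\sum_{r_1\leq R_1}\Big|\sum_{m\leq M}\theta_m\tilde c(m)\leg m{r_1}\Big|,
\qquad R_1=2R/r_2,\quad|\theta_m|\leq1.
\]
Write $m=m_1m_0j^2$, where $m_1$ is composed of primes dividing $N$,
$(m_0j,N)=1$, and $m_0$ is square-free. There are $O(X^\eps)$ values of $m_1$. For
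fixed $m_1$ and $j$ we apply Cauchy's inequality, \eqref{LS}, and \eqref{squares}
for $\tilde c$. This gives
\[
\Sigma\ll X^\eps\sum_{j\leq\sqrt M}\big(R_1(R_1+M)M/j^2\big)^{1/2}
\ll X^\eps\big(R_1(R_1+M)M\big)^{1/2}.
\]
The contribution of $r_2$ and $R$ to \eqref{goal} is therefore
\[
\ll\frac{X}{R^2}\,r_2\sqrt{R_1}\;X^\eps\big(R_1(R_1+M)M\big)^{1/2}
\ll X^\eps\big(Z\sqrt{XR/r_2}+Z^2R\big).
\]
Summing over the $O(Z)$ powerful numbers $r_2\leq Z^2$ and over dyadic $R\leq L$,
we obtain $\ll X^\eps(Z\sqrt{XL}+Z^3L)$. Since $L=XZ^{-5}$, this proves
\eqref{goal}.
\end{proof}

\begin{lemma}
\label{typeII}
If $L,K\geq1$ and $|\alpha_m|,|\beta_\ell|\leq1$, then
\[
\sum_{\ell\leq L}\sum_{m\leq K}\alpha_m\beta_\ell\,c(\ell m)
\ll(LK)^{1+\eps}\big(L^{-1/4}+L^{5/2}K^{-1/6}\big).
\]
\end{lemma}

\begin{proof}
By a dyadic decomposition we may assume that $K/2<m\leq K$. Fix a non-zero smooth
function $w\geq0$ supported in $[1,2]$, and put
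\[
V(u)=\int w(v)(uv)^{\kappa-1}e^{-4\pi uv}\,\frac{dv}{v}.
\]
This function is positive for $u>0$, bounded, and rapidly decreasing. By Cauchy's
inequality the square of our sum is
\[
\ll K\sum_{\ell,\ell'\leq L}|J(\ell,\ell')|,\qquad
J(\ell,\ell')=\sum_mc(\ell m)\overline{c(\ell'm)}V(m/K).
\]
For each $\ell$ there are at most $\sqrt L$ values of $\ell'$ such that
$\ell\ell'$ is a square. By Hecke's bound and the divisor bound, the sum of $|J|$
over these pairs is $\ll\sqrt L\,(LK)^{1+\eps}$.

For any other pair put $M=N\ell\ell'$ and $F=y^\kappa f_\ell\overline{f_{\ell'}}$.
Then $F\ll L$, and $F$ transforms under $\Gamma_0(M)$ by the non-principal
character $\psi=\chi_\ell\chi_{\ell'}$ modulo $M$. We have
\[
J(\ell,\ell')=\int_0^\infty\!\!\int_0^1F(z)w(Ky)\frac{dx\,dy}{y^2}
=\int_{\Gamma_0(M)\backslash\HH}F(z)\Theta(z)\frac{dx\,dy}{y^2},
\]
where, after removing the coprimality condition by M\"obius inversion,
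\[
\Theta(z)=\frac12\sum_{r\geq1}\mu(r)\psi(r)\sum_{c\in M\Z,\ d\in\Z}\psi(d)\,
w\Big(\frac{K}{r^2Q(c,d)}\Big),\qquad Q(c,d)=\frac{|cz+d|^2}{y}.
\]
The form $Q$ has determinant $1$ and minimum $1/H$, where
$H=\max_{\gamma\in\SL_2(\Z)}\Im\gamma z$. Hence each residue class modulo $M$
contains $\pi T/M^2+O(1+\sqrt{TH})$ points with $Q\leq T$. The main terms cancel
when they are summed against $\psi$. So the inner sum is $\ll M\sqrt{KH}/r$ if
$r\leq\sqrt{KH}$, and it is empty otherwise. Thus $\Theta\ll M(KH)^{2/3}$.

The integral of $H^{2/3}$ over $\Gamma_0(M)\backslash\HH$ is $\ll M^{1+\eps}$.
Therefore $J(\ell,\ell')\ll L^{5+\eps}K^{2/3}$, and the lemma follows.
\end{proof}

\begin{proposition}
\label{cancel}
With $p$ running over primes, we have
\[
\sum_{m\leq X^{2/3}}\max_{T\leq X/m}\Big|\sum_{p\leq T}c(mp)\Big|
\ll X^{1-1/330+\eps}.
\]
\end{proposition}

\begin{proof}
By partial summation we may insert the weight $\log p$. Higher prime powers may
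then be included, since they give only $O(X^{5/6})$ further indices and
\eqref{trivial} applies. So it suffices to bound
\[
\sum_{m\leq X^{2/3}}\alpha_m\sum_{n\leq T_m}\Lambda(n)c(mn)
\]
for arbitrary $|\alpha_m|\leq1$ and $T_m\leq X/m$. Put $U=X^{1/33}$. For $n\leq X$,
Heath-Brown's identity \cite{HB1} reads
\[
\Lambda(n)=\sum_{j=1}^{33}(-1)^{j-1}\binom{33}{j}
\sum_{\substack{d_1\cdots d_jn_1\cdots n_j=n\\ d_1,\dots,d_j\leq U}}
\mu(d_1)\cdots\mu(d_j)\log n_1.
\]

First consider the terms in which some $n_i$ exceeds $U$, and sort them by the
least such $i$. The product $\ell$ of $m$ and all the other variables is at most
$X/U$, and each $\ell$ arises $O(X^\eps)$ times. The variable $n_i$ runs over an
interval, with weight $1$ or $\log n_i$. By Lemma \ref{typeI} these terms
contribute $\ll X^{1+\eps}U^{-1/10}=X^{1-1/330+\eps}$.

In the remaining terms all $d_i$ and $n_i$ are at most $U$. We divide these
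variables and $m$ into dyadic ranges, keeping only the boxes that meet the region
$mn\leq X$. By \eqref{trivial}, the boxes with $n\ll X^{1/5}$ contribute
$\ll X^{14/15+\eps}$. In any other box, some partial product of the $d_i$ and $n_i$
has size $L$ with $U\ll L\ll U^2$. We remove the condition $n\leq T_m$ by Perron's
formula. This costs a factor $\log X$ and multiplies the coefficient of each
variable by a bounded function of that variable alone. Lemma \ref{typeII} with
$K\asymp X/L$ now bounds the box by
\[
X^{1+\eps}\big(U^{-1/4}+U^{16/3}X^{-1/6}\big)\ll X^{1-1/198+\eps}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{equi}]
Write $t\in\D_3$ as $t=mp$, where $p$ is its largest prime factor. Then
$m\leq t^{2/3}$, and for fixed $m$ the prime $p$ runs over an interval. Since
$c(n)$ vanishes unless $(n,N)=1$, Proposition \ref{cancel} gives
\begin{equation}
\label{first}
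\sum_{t\in\D_3,\ t\leq X}c(t)\ll X^{1-1/330+\eps}.
\end{equation}
By H\"older's inequality,
$\sum|c(t)|\geq(\sum|c(t)|^2)^{3/2}(\sum|c(t)|^4)^{-1/2}$. Hence Proposition
\ref{mass} and \eqref{fourth} give
\begin{equation}
\label{absolute}
\sum_{t\in\D_3,\ X\leq t\leq X+X/Z}|c(t)|\gg X^{1-\eps}Z^{-3/2}
\qquad(1\leq Z\leq X^{1/500}).
\end{equation}

Taking $Z=1$ and $X/2$ in place of $X$, we see that the sum of $|c(t)|$ over
$t\in\D_3$, $t\leq X$, is $\gg X^{1-\eps}$. Together with \eqref{first} this proves
Theorem \ref{equi}.

In particular, for a given small $\eps$ the terms of either sign contribute
$\gg X^{1-\eps/2}$ to that sum. Those with $|c(t)|\leq X^{-\eps}$ contribute at most
$X^{1-\eps}$. By Cauchy's inequality and Hecke's bound, the number of the
remaining terms of that sign is $\gg X^{1-\eps}$.

Finally take $Z=X^{1/500}$. Since $3/1000<1/330$, the estimates \eqref{first} and
\eqref{absolute} show that $|\sum c(t)|<\sum|c(t)|$, where $t$ runs over the
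elements of $\D_3$ in $[X,X+X/Z]$. So both signs occur in this interval.
\end{proof}

\begin{remark}
\label{primes}
Suppose that $a(p)$ has only finitely many sign changes on the primes. Then
Proposition \ref{cancel} gives $\sum_{p\leq X}|c(p)|\ll X^{1-1/330+\eps}$, and by
\eqref{fourth} and H\"older's inequality
$\sum_{p\leq X}c(p)^2\ll X^{1-1/495+\eps}$. The expected order of this sum is
$X/\log X$, but we cannot exclude that it is so small. Thus the number three
enters only through Proposition \ref{mass}.
\end{remark}

\section{Examples}

The two forms tabulated in \cite{BK} are
\begin{align*}
\delta&=q-56q^4+120q^5-240q^8+9q^9+1440q^{12}-1320q^{13}-\dots,\\
g&=q^3-q^4-q^{11}-q^{12}+q^{15}+2q^{16}+q^{20}-q^{23}-\dots.
\end{align*}
The first has weight $13/2$ and level $4$ and corresponds to the Delta function.
The second has weight $3/2$ and level $44$ and corresponds to the elliptic curve
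$X_0(11)$. The coefficients of $q$ and of $q^3$, respectively, show that
Theorems \ref{main} and \ref{equi} apply to both.

For $\delta$ the factor $X^{-\eps}$ in the count can be replaced by a power of the
logarithm. We apply the results of Section 3 to $f=\delta|U_8$, whose first
coefficient is $-240$. For odd square-free $t$, the number $c(t)^2$ is a constant
multiple of the central value of $L(\Delta\otimes\leg{8t}{\cdot},s)$, by \cite{KZ}.
Li \cite{Li} proved that the second moment of these values over $t\leq X$ has
order $X\log X$. Using this in place of \eqref{fourth}, we get
$\sum_{t\in\D_3,\,t\leq X}|c(t)|\gg X(\log X)^{-2}$. By \eqref{first} each sign
carries asymptotically half of this sum. One more application of H\"older's
inequality, again with the fourth moment, shows that the coefficients $a_\delta(n)$
of $\delta$ satisfy
\[
\#\{t\in\D_3;\quad t\leq X,\ \pm a_\delta(8t)>0\}\gg\frac{X}{(\log X)^3}.
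\]

For a last example, let $Q$ be a positive definite integral quadratic form of
level $N$ in an odd number of variables, at least three. Let $r_Q(n)$ be its
representation numbers, and let $r_{\mathrm{gen}}(n)$ be Siegel's weighted average
of these numbers over the genus of $Q$. The differences
$r_Q(n)-r_{\mathrm{gen}}(n)$ are the coefficients of a cusp form of half integral
weight. At indices coprime to $N$, the unary theta part of this form is supported
on squares. Suppose that $r_Q(n)\neq r_{\mathrm{gen}}(n)$ for a single non-square
$n$ coprime to $N$. Then Theorem \ref{main} shows that each of the inequalities
\[
r_Q(t)>r_{\mathrm{gen}}(t),\qquad r_Q(t)<r_{\mathrm{gen}}(t)
\]
holds for $\gg X^{1-\eps}$ square-free $t\leq X$ with at most three prime factors.

\end{document}
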